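\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the isoperimetric inequalities\\
between exponential and Gaussian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthe, Cattiaux and Roberto proved a dimension free isoperimetric inequality
for products of the measures $e^{-|x|^\alpha}dx/Z_\alpha$, uniformly in
$\alpha\in[1,2]$. We give a short self-contained proof, with an explicit
constant. The co-area inequality yields a functional inequality of Bobkov type
for the functions $t-t^{1+\eps}$. This inequality tensorises, and $\eps$ is then
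adjusted to the measure of the set. No semigroup, capacity or curvature bound is
involved, so the argument applies directly to products of arbitrary weighted
manifolds.
\end{abstract}

\section{Introduction.}

Dimension free estimates for product measures are usually obtained from a
functional inequality which is stable under products. For isoperimetry the
difficulty is to find one which can be checked on a single factor and which
still carries information when applied to indicator functions.

The standard test case is the family
$$
m_\alpha(dx)=\frac{e^{-|x|^\alpha}}{2\Gamma(1+1/\alpha)}\,dx,
\qquad 1\le\alpha\le2 .
$$
Let us recall what is known, beginning with the two ends of the scale. In the
Gaussian case, Bobkov \cite{Bo97} derived the isoperimetric theorem from an
inequality of the form
\begin{equation}\label{eq:B}
J\Big(\int f\,d\mu\Big)\le\int\sqrt{J(f)^2+C^2|\nabla f|^2}\,d\mu,
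\qquad 0\le f\le 1,
\end{equation}
where $J$ is the Gaussian isoperimetric function; see also \cite{BM00}. In the
exponential case, Bobkov and Houdr\'e \cite{BH97} used the same form, with $J$ a
multiple of $t(1-t)$, to show that Cheeger's inequality passes to products.

\medskip
The intermediate range was settled by Barthe, Cattiaux and Roberto. Their
isoperimetric theorem \cite[Section~8]{BCR06} provides a universal $K>0$ such
that, for all $n\ge1$, $\alpha\in[1,2]$ and all Borel sets $A\subset\dR^n$,
\begin{equation}\label{eq:main}
(m_\alpha^{\otimes n})_s(\partial A)\ge K\,p\,\log^{1-\frac1\alpha}\Big(\frac1p\Big),
\qquad p=\min\big(m_\alpha^{\otimes n}(A),\,1-m_\alpha^{\otimes n}(A)\big).
\end{equation}
The left-hand side is the boundary measure of $A$. The theorem is stated in
\cite{BCR06} for a regularised version $\nu_\alpha$ of $m_\alpha$; we shall treat
both.

The original proof goes through capacity criteria, $F$-Sobolev inequalities and
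an Orlicz version of Gross' theorem. It comes back to sets by the semigroup
method of Ledoux and Bakry--Ledoux \cite{Le94,BL96}. Later proofs replaced Orlicz
hypercontractivity by super-Poincar\'e inequalities (\cite{BCR07}, see the survey
\cite{Ro10}) or by Orlicz--Sobolev inequalities (E.~Milman \cite{Mi09}). One may
also combine the concentration inequalities of Talagrand \cite{Ta94} or
Lata{\l}a--Oleszkiewicz \cite{LO00} with Milman's theorem that concentration
implies isoperimetry in non-negative curvature \cite{Mi10,Le11}. Each of these
routes tensorises a property weaker than isoperimetry, and then needs the
curvature of the product space to recover what was lost.

\medskip
The aim of this paper is to prove \eqref{eq:main} without this detour. We obtain
it in Theorem~\ref{th:iso} with $K=1/56$. We use \eqref{eq:B}, but we do not take
for $J$ the profile that we want to reach. A set of measure $p$ only sees the
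value $J(p)$, so $J$ may depend on $p$. We take
$$
J_\eps(t)=t-t^{1+\eps},\qquad\mbox{with $\eps\in(0,1]$ such that } p^\eps=\tfrac12 .
$$
For these functions, \eqref{eq:B} follows from the isoperimetric inequality of
one factor by Markov's inequality and a single use of the co-area inequality.
Apart from basic integration theory, the only result we take for granted is
Rademacher's theorem. The Orlicz hypercontractivity theory of \cite{BCR06}, which
has its own interest, is neither used nor reproved.

Several ingredients are borrowed. The general scheme is that of
\cite{Bo97,BH97}, and the case $\eps=1$ of Theorem~\ref{th:key} is, up to the
constant, due to Bobkov and Houdr\'e. Tensorising a one-parameter family of power
type inequalities and choosing the exponent afterwards is the method of
\cite{LO00}. Barthe and Huou \cite{BHu17} applied it to isoperimetry, with the
same functions $J_\eps$, for the $\ell_\infty$ product distance; their functional
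inequality is linear in $|\nabla f|$, which is suited to that distance but not to
the Euclidean one. Subtracting a tangent line at a well chosen point and
splitting at a median are familiar from the Hardy approach to Sobolev
inequalities, see \cite{BG99} and \cite[Section~5]{BCR06}. Recently Yu
\cite{Yu26} also bounded the defect in Jensen's inequality by the gradient
contribution in \eqref{eq:B}, for nearly constant functions and under a Gaussian
isoperimetric hypothesis. Our contribution is Theorem~\ref{th:key}, with its
dependence on $\eps$, and the resulting proof of \eqref{eq:main}.

\smallskip
Section~\ref{sec:prelim} fixes the notation and proves three classical facts.

\smallskip
Section~\ref{sec:key} contains the main step, Inequality \eqref{eq:B} for
$J_\eps$.

\smallskip
Section~\ref{sec:iso} deduces a tensorisation theorem for isoperimetric
inequalities, and then \eqref{eq:main}.

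\section{Sets, functions and products.}\label{sec:prelim}

By a space $(M,\mu)$ we mean a connected Riemannian manifold, with geodesic
distance $d$, together with an absolutely continuous probability measure.
Products carry the product Riemannian metric. For \eqref{eq:main} it is enough to
think of $M=\dR^n$. By Rademacher's theorem, Lipschitz functions are
differentiable $\mu$-almost everywhere.

For a Borel set $A$ let $A_h=\{x;\ d(x,A)\le h\}$. The boundary measure and the
isoperimetric profile are
$$
\mu_s(\partial A)=\liminf_{h\to0^+}\frac{\mu(A_h)-\mu(A)}{h},
\qquad
I_\mu(t)=\inf\{\mu_s(\partial A);\ \mu(A)=t\}.
$$
Note that $\mu_s(\partial A)=+\infty$ unless $\mu(\overline A)=\mu(A)$. We write
$t^*=\min(t,1-t)$. Expressions of the form $t^*\ell(t^*)$ are understood to be $0$
when $t^*=0$.

The three lemmas of this section are well known, see \cite{Bo97,BH97}. The first
one is the co-area inequality.

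\begin{lemma}\label{lem:coarea}
Assume that $I_\mu\ge j$ for a Borel function $j:[0,1]\to\dR^+$. If
$f:M\to[0,1]$ is Lipschitz and $\theta:[0,1]\to\dR^+$ is continuous, then
$$
\int_0^1\theta(t)\,j\big(\mu(f>t)\big)\,dt\le\int\theta(f)\,|\nabla f|\,d\mu .
$$
\end{lemma}

\begin{proof}
Let $f_h(x)=\sup\{f(y);\ d(x,y)<h+h^2\}$ and let $\Theta$ be a primitive of
$\theta$. Since $\{f>t\}_h\subset\{f_h>t\}$, Fubini's theorem gives
$$
\int_0^1\theta(t)\,\frac{\mu(\{f>t\}_h)-\mu(f>t)}{h}\,dt
\le\int\frac{\Theta(f_h)-\Theta(f)}{h}\,d\mu .
$$
As $h\to0$, the last integrand stays bounded and tends to $\theta(f)|\nabla f|$
wherever $f$ is differentiable. Use Fatou's lemma on the left and dominated
convergence on the right.
\end{proof}

\begin{definition}
Let $C>0$ and let $J:[0,1]\to\dR^+$ be continuous with $J(0)=J(1)=0$. We say that
$\mu$ satisfies $B(J,C)$ if \eqref{eq:B} holds for every Lipschitz
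$f:M\to[0,1]$.
\end{definition}

\begin{lemma}\label{lem:tensor}
If $\mu_1$ and $\mu_2$ satisfy $B(J,C)$, then so does $\mu_1\otimes\mu_2$.
\end{lemma}

\begin{proof}
Given $f(x,y)$, set $g(x)=\int f(x,y)\,d\mu_2(y)$. This function is Lipschitz,
and $|\nabla g|\le\int|\nabla_xf|\,d\mu_2$ almost everywhere. The hypothesis on
$\mu_2$ gives $J(g)\le\int\sqrt{J(f)^2+C^2|\nabla_yf|^2}\,d\mu_2$. By the triangle
inequality for integrals with values in the Euclidean plane,
$$
\sqrt{J(g)^2+C^2|\nabla g|^2}
\le\int\sqrt{J(f)^2+C^2|\nabla_yf|^2+C^2|\nabla_xf|^2}\,d\mu_2 .
$$
Integrate in $x$ and apply the hypothesis on $\mu_1$ to $g$.
\end{proof}

\begin{lemma}\label{lem:sets}
If $\mu$ satisfies $B(J,C)$, then $C\,I_\mu(t)\ge\max\big(J(t),J(1-t)\big)$ for
all $t\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\mu(\overline A)=\mu(A)=t$ and $f_h=(1-d(\cdot,A)/h)_+$. Almost everywhere,
$|\nabla f_h|$ is at most $1/h$, and it vanishes outside $A_h\setminus A$ because
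$f_h$ is extremal there. Hence
$$
J\Big(\int f_h\,d\mu\Big)\le\int J(f_h)\,d\mu+C\,\frac{\mu(A_h)-\mu(A)}{h}.
$$
As $h\to0$, $f_h$ tends to the indicator of $\overline A$ and $J(f_h)$ tends to
$0$. So $J(t)\le C\mu_s(\partial A)$. The same argument for $1-f_h$ gives
$J(1-t)\le C\mu_s(\partial A)$.
\end{proof}

\section{A Bobkov type inequality for power functions.}\label{sec:key}

For $\eps\in(0,1]$, $t\in[0,1]$ and $q\in(0,\frac12]$ we set
$$
J_\eps(t)=t-t^{1+\eps},\qquad
\omega_\eps(q)=\sqrt{\min\big(1,\ \eps\log_2(1/q)\big)} .
$$
The function $J_\eps$ is concave and $0\le J_\eps(t)\le t$. Also
$\omega_\eps\ge\sqrt\eps$.

\begin{theorem}\label{th:key}
Let $\eps\in(0,1]$ and $\lambda>0$. If
$I_\mu(t)\ge\lambda\,t^*\omega_\eps(t^*)$ for all $t\in[0,1]$, then $\mu$
satisfies $B(J_\eps,C)$ with $C=4\sqrt3/\lambda$.
\end{theorem}

\begin{proof}
Write $J=J_\eps$ and $\omega=\omega_\eps$. Let $f:M\to[0,1]$ be Lipschitz, with
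mean $a$ and a median $m$. We may assume $a>0$. Set
$$
b=\max(m,\,a/e),\qquad
\delta=\begin{cases}1&\mbox{if } b=m,\\ 0&\mbox{if } b>m,\end{cases}
$$
and define on $[0,1]$
$$
H(t)=\begin{cases}
\delta\,\eps\,(t-b)^2/b&\mbox{if } t\le b,\\[2pt]
(t-b)\big(1-(b/t)^\eps\big)&\mbox{if } t\ge b,
\end{cases}
\qquad\qquad
\theta(t)=\sqrt{\frac{H(t)}{\max(t,b)}} .
$$
Then $\theta$ is continuous, $0\le\theta\le1$ and $\theta^2J\le H$. We claim that
\begin{equation}\label{eq:claim}
J(a)-\int J(f)\,d\mu\ \le\ \int H(f)\,d\mu\ \le\ \frac C2\int\theta(f)|\nabla f|\,d\mu .
\end{equation}
This implies the theorem. Indeed $(1-\theta^2)^2+\theta^2\le1$, so by the
Cauchy--Schwarz inequality in $\dR^2$,
\begin{align*}
\int\sqrt{J(f)^2+C^2|\nabla f|^2}\,d\mu
&\ge\int\Big(\big(1-\theta(f)^2\big)J(f)+C\,\theta(f)|\nabla f|\Big)\,d\mu\\
&\ge\int J(f)\,d\mu-\int H(f)\,d\mu+2\int H(f)\,d\mu\ \ge\ J(a).
\end{align*}

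\medskip
We start with the first inequality in \eqref{eq:claim}. The gap between $J$ and
its tangent at $b$ is
$$
D(t)=J(b)+J'(b)(t-b)-J(t)=t\,(t^\eps-b^\eps)-\eps b^\eps(t-b)\ \ge0,
$$
and $J(a)-\int J(f)\,d\mu=\int D(f)\,d\mu-D(a)$. So it suffices to check that
\begin{equation}\label{eq:DH}
D(t)\le H(t)+D(a),\qquad t\in[0,1].
\end{equation}
By concavity, $t^\eps-b^\eps\le\eps b^{\eps-1}(t-b)$. Using this in the first,
respectively the second, term of the last expression for $D$, we get
$$
D(t)\le\eps b^{\eps-1}(t-b)^2
\qquad\mbox{and}\qquad
D(t)\le(t-b)(t^\eps-b^\eps).
$$
As $b^\eps\le 1$ and $t^\eps\le1$, it follows that $D\le H$ on $[b,1]$, and also
on $[0,b]$ when $\delta=1$. When $\delta=0$ we have $a=eb$, and for $t\le b$,
since $e^\eps-1\ge\eps$,
$$
D(t)\le\eps b^{1+\eps}\le b^{1+\eps}\big(e(e^\eps-1)-\eps(e-1)\big)=D(a).
$$
This proves \eqref{eq:DH}.

\medskip
We turn to the second inequality in \eqref{eq:claim}. Let
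$q(t)=\min\big(\mu(f>t),\mu(f\le t)\big)$. For $t>b$ we have $q(t)=\mu(f>t)$,
because $b\ge m$. On $[0,b)$, either $H$ vanishes identically, or $b=m$ and
$q(t)=\mu(f\le t)$. Since $H(b)=0$ and $H$ is monotone on each side of $b$,
Fubini's theorem gives
\begin{equation}\label{eq:layer}
\int H(f)\,d\mu=\int_0^1|H'(t)|\,q(t)\,dt .
\end{equation}
Let us show that, whenever $t\neq b$ and $q(t)>0$,
\begin{equation}\label{eq:pointwise}
|H'(t)|\le2\sqrt3\;\theta(t)\,\omega\big(q(t)\big).
\end{equation}
For $t<b$ this is clear, since $|H'|=2\sqrt\eps\,\theta$ there. For $t>b$ put
$r=b/t\in(0,1)$. Then $\theta(t)^2=(1-r)(1-r^\eps)$ and
$\eps(1-r)\le1-r^\eps$, so
$$
0\le H'(t)=1-r^\eps+\eps(1-r)r^\eps\le2(1-r^\eps)
=2\,\theta(t)\sqrt{\frac{1-r^\eps}{1-r}} .
$$
The ratio under the root is at most $1$. Moreover Markov's inequality gives
$q(t)\le a/t\le er$. Using $r\log(1/r)\le1-r$ and $q(t)\le\frac12$, we obtain
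$$
\frac{1-r^\eps}{1-r}\le\frac{\eps\log(1/r)}{1-r}
\le\eps\Big(1+\log\frac1r\Big)
\le\eps\Big(2+\log\frac1{q(t)}\Big)
\le3\eps\log_2\frac1{q(t)} .
$$
Hence the ratio is at most $3\,\omega(q(t))^2$, which proves
\eqref{eq:pointwise}. Finally \eqref{eq:layer}, \eqref{eq:pointwise} and
Lemma~\ref{lem:coarea} yield
$$
\int H(f)\,d\mu\le2\sqrt3\int_0^1\theta(t)\,q(t)\,\omega\big(q(t)\big)\,dt
\le\frac{2\sqrt3}{\lambda}\int\theta(f)|\nabla f|\,d\mu ,
$$
as required.
\end{proof}

\begin{remark}
The two constraints on $b$ have separate roles. The condition $b\ge m$ ensures
that only sets of measure at most $\frac12$ appear in \eqref{eq:layer}. The
condition $b\ge a/e$ ensures that levels far above $b$ correspond to small sets,
for which the hypothesis is stronger than Cheeger's inequality.
\end{remark}

\section{Isoperimetric inequalities.}\label{sec:iso}

It remains to choose $\eps$. We do this for a general profile between the
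exponential and the Gaussian ones.

\begin{theorem}\label{th:prod}
Let $\ell:(0,\frac12]\to(0,+\infty)$ be non-increasing and such that
$q\mapsto\ell(q)/\sqrt{\log(1/q)}$ is non-decreasing. Let $(M_i,\mu_i)$,
$1\le i\le n$, be spaces with $I_{\mu_i}(t)\ge t^*\ell(t^*)$ for all $t\in[0,1]$.
Then
$$
I_{\mu_1\otimes\cdots\otimes\mu_n}(t)\ge\frac1{14}\,t^*\ell(t^*),\qquad t\in[0,1].
$$
\end{theorem}

\begin{proof}
Fix $t\in(0,1)$. Set $p=t^*$ and $\eps=1/\log_2(1/p)\in(0,1]$, so that
$J_\eps(p)=p/2$. The first monotonicity assumption for $q\le p$, and the second
one for $p\le q\le\frac12$, give
$$
\ell(q)\ge\ell(p)\,\min\left(1,\sqrt{\frac{\log(1/q)}{\log(1/p)}}\right)
=\ell(p)\,\omega_\eps(q).
$$
By Theorem~\ref{th:key}, each $\mu_i$ satisfies $B(J_\eps,4\sqrt3/\ell(p))$. So
does their product, by Lemma~\ref{lem:tensor}. Lemma~\ref{lem:sets} then gives
$$
I_{\mu_1\otimes\cdots\otimes\mu_n}(t)\ge\frac{\ell(p)}{4\sqrt3}\,J_\eps(p)
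=\frac{p\,\ell(p)}{8\sqrt3},
$$
and $8\sqrt3<14$.
\end{proof}

We now come to measures on the line. For $\alpha\in[1,2]$ let
$$
L_\alpha(t)=t^*\log^{1-\frac1\alpha}(1/t^*),\qquad t\in[0,1].
$$
We consider probability measures $\mu(dx)=Z^{-1}e^{-V(x)}dx$ such that
\begin{equation}\label{eq:V}
V:\dR\to\dR\mbox{ is even and convex, and }\ V'(r)\ge r^{\alpha-1}\ \mbox{ for } r\ge1,
\end{equation}
where $V'$ is the right derivative. This covers $m_\alpha$, as well as
$V=2|x|^\alpha$. It also covers the measure $\nu_\alpha$ of \cite{BCR06}, in both
of its normalisations $V=u_\alpha$ and $V=2u_\alpha$. Here $u_\alpha(x)=|x|^\alpha$
for $|x|>1$, and
$$
u_\alpha(x)=\frac{\alpha(\alpha-2)}8x^4+\frac{\alpha(4-\alpha)}4x^2
+1-\frac{3\alpha}4+\frac{\alpha^2}8\qquad\mbox{for } |x|\le1 .
$$
Indeed the two expressions have the same value and slope at $\pm1$, and
$u_\alpha''\ge\alpha(\alpha-1)\ge0$ on $(-1,1)$.

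The following one-dimensional estimate is standard. We prove it in order to have
a constant which does not depend on $\alpha$.

\begin{lemma}\label{lem:line}
Under \eqref{eq:V}, one has $I_\mu\ge\frac14L_\alpha$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\mu$; it is even, continuous and non-increasing on
$\dR^+$. For $r\ge0$ let $Q(r)=\mu(|x|>r)$. Consider $A$ with
$\mu(\overline A)=\mu(A)=t\in(0,1)$ and choose $r>0$ with $Q(r)=t^*$. If $R>r$,
then $Q(R)<t^*$, so both $\overline A$ and its complement meet $(-R,R)$. Hence
some component of the open set $(-R,R)\setminus\overline A$ has an endpoint in
$\overline A$. For small $h$, the set $A_h\setminus A$ thus contains a subinterval
of $(-R,R)$ of length $h$, and $\mu_s(\partial A)\ge\rho(R)$. Letting $R$ decrease
to $r$, we get $I_\mu(t)\ge\rho(r)$.

To estimate $\rho(r)$, let $\eta=-(\log Q)'=2\rho/Q$, so that
$$
\frac1{\eta(x)}=\int_0^\infty e^{-(V(x+s)-V(x))}\,ds,\qquad x\ge0 .
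$$
By convexity of $V$, the function $\eta$ is non-decreasing, and
$\eta(x)\ge V'(x)\ge x^{\alpha-1}$ for $x\ge1$. Also $V(x+s)-V(x)\ge(s-1)_+$, so
$\eta\ge\frac12$. In all cases $r^{\alpha-1}\le2\eta(r)$. Since
$\log(1/t^*)=\int_0^r\eta\le r\,\eta(r)$, we find
$$
\log^{\alpha-1}(1/t^*)\le r^{\alpha-1}\eta(r)^{\alpha-1}\le\big(2\eta(r)\big)^\alpha .
$$
Therefore $\rho(r)=\frac12\,t^*\eta(r)\ge\frac14L_\alpha(t)$.
\end{proof}

The theorem of Barthe, Cattiaux and Roberto follows.

\begin{theorem}\label{th:iso}
Let $\alpha\in[1,2]$ and let $\mu$ satisfy \eqref{eq:V}, for instance
$\mu=\nu_\alpha$ or $\mu=m_\alpha$. Then
$$
\inf_{n\ge1}I_{\mu^{\otimes n}}(t)\ge\frac1{56}\,L_\alpha(t),\qquad t\in[0,1].
$$
\end{theorem}

\begin{proof}
Since $0\le1-\frac1\alpha\le\frac12$, the function
$\ell(q)=\frac14\log^{1-\frac1\alpha}(1/q)$ has the two monotonicity properties
required in Theorem~\ref{th:prod}. The hypothesis on the factors is
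Lemma~\ref{lem:line}.
\end{proof}

We close with two further consequences of Theorem~\ref{th:prod}.

\begin{remark}
Take $\ell(q)=c\log^\gamma(1/q)$ with $c>0$ and $\gamma\in[0,\frac12]$. On any
space, the inequality $I_\mu(t)\ge c\,t^*\log^\gamma(1/t^*)$ passes to all the
products $\mu^{\otimes n}$, with $c/14$ in place of $c$. This is the comparison
theorem of \cite[Section~8]{BCR06}. There it is deduced from the case of
$\nu_\alpha$ by means of the model space theorem of \cite{Ba02}, which is not
needed here.
\end{remark}

\begin{remark}
If the two monotonicity assumptions of Theorem~\ref{th:prod} only hold up to a
factor $\kappa\ge1$, the same proof applies with $\lambda=\ell(p)/\kappa$ and gives
the constant $1/(14\kappa)$. Tensorisation under a hypothesis of this kind was
first proved by Milman \cite{Mi09}, using capacities, semigroups and \cite{Ba02}.
\end{remark}

\end{document}
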